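# Determining the law of the number of Newton-Raphson iterations in the circular Sitnikov problem with non-spherical primaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of the circular Sitnikov problem with spheroidal primaries indicate that the number of Newton-Raphson iterations needed to reach an equilibrium has a Laplace (exponential) tail. We prove this law, with an exponentially small relative error, for every oblateness coefficient $A<A_*=0.6627\ldots$ and every $A\ge5/6$. The diversity $b(A)$ of the tail depends neither on the root nor on the accuracy. It satisfies $b(0)<1.66$, whereas $b(A)>1.989$ for $A\ne0$, and we identify its limit as $A\to0$. The threshold cannot be raised: $b(A)\sim\kappa/(A_*-A)$ with an explicit constant $\kappa$, and at $A=A_*$ the probability of needing at least $n$ iterations is of order $n^{-3}$.

## 1 Introduction

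In the Sitnikov problem a test particle moves on the symmetry axis of two equal primaries. The circular version goes back to Pavanini [1] and MacMillan [2], and the problem owes its name to [3]. For spheroidal primaries additional equilibria appear. Their Newton-Raphson basins on the complex plane were examined, in the prolate case, by Douskos et al. [4].

Zotos, Suraj, Aggarwal and Satya [5] surveyed these basins as the oblateness $A$ varies. They recorded the required numbers of iterations and fitted the tails of the histograms by the Laplace law $P(n)\propto e^{-n/b}$. Other iterative schemes were compared in [6]. In [7] the fit was repeated on 1000 grids with $-0.5\le A\le1$, and a local minimum of the diversity $b$ was reported near $A=0$. All these findings are numerical.

For a hyperbolic repeller, the link between the escape rate and a transfer operator is classical [8–10]. Our Theorem 1 applies this idea, once the orbits of the critical points are under control. That theory does not describe the limit $A\to0$, where the degree of the map drops, or the limit $A\to A_*$, where a parabolic cycle is born. Theorems 2 and 3 settle both limits. Their proofs borrow rescaling limits [11], weak limits of conformal measures [12], and inducing near a parabolic point [13]. Near-parabolic quadratic maps have been studied in connection with Hausdorff dimension [14] and with the area of slowly escaping points [15], but we know of no earlier sharp asymptotics for the decay rate.

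Section 2 introduces the iteration, and Section 3 follows its critical points. The main results are stated and proved in Section 4, and Section 5 lists the conclusions. No simulations are used. The decimals in the proofs are values of explicit algebraic expressions.

## 2 Presentation of the iterative scheme

The potential on the axis is [5]
$$\Omega(z)=\frac1r+\frac{A}{2r^3}-\frac{3Az^2}{2r^5},\qquad r^2=z^2+\tfrac14 .$$
We regard $z$ as complex and put $w=2z$, $s=1+w^2$. Up to a constant factor, the force and its $w$-derivatives are
$$f=wFs^{-7/2},\qquad f'=-Ds^{-9/2},\qquad f''=3w\Gamma s^{-11/2},$$
where
$$\begin{aligned}F&=s^2-12As+30A,\\ D&=s^2(2s-3)-6A(8s^2-40s+35),\\ \Gamma&=s^2(2s-5)-10A(8s^2-56s+63).\end{aligned}$$
The Newton-Raphson scheme of [5] is therefore the odd rational map
$$R(w)=w+\frac{wsF}{D},\qquad R'(w)=\frac{3w^2F\Gamma}{D^2},\tag{1}$$
of degree at most 7. For $A=0$ it reduces to $R_0(w)=3w^3/(2w^2-1)$.

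The roots of $f$ are attracting fixed points. So is $\infty$, because $R(w)\sim3w/2$. Hence the basins of the roots and the Julia set $J$ are bounded. The points $\pm i$ are repelling fixed points, with multiplier $9/7$ when $A\neq0$ and $5/3$ when $A=0$.

Being odd, $R$ induces a rational map $M(s)=1+R(w)^2$, and
$$M(s)-s=\frac{(s-1)sFH}{D^2},\qquad H=2D+sF=s^2(5s-6)-6Aq,\tag{2}$$
with $q=18s^2-85s+70$. The equation $H=0$ reads $A=a(s)$, where
$$a(s)=\frac{s^2(5s-6)}{6q},\qquad a'(s)=\frac{5s\chi}{3q^2},\qquad \chi=9s^3-85s^2+156s-84 .$$
The cubic $\chi$ has a single real zero, $s_*=7.2238\ldots$, and it is simple. To the right of the larger zero of $q$, the function $a$ therefore has the nondegenerate minimum
$$A_*=a(s_*)=0.66270\ldots$$
We write $\mathcal H=(-\infty,A_*)\cup[5/6,\infty)$. This set contains the whole physically meaningful range $A\le1/5$ of [5].

To fix the accuracy, we centre a closed disc or square $\Delta_j$ at each distinct root. It is taken so small that it lies in the basin and $R(\Delta_j)\subset\operatorname{int}\Delta_j$. Let $p_j(n)$ be the area of the set of initial conditions that enter $\Delta_j$ after exactly $n$ iterations. Divided by the area of a window containing the basins, $\sum_jp_j(n)$ is the probability sampled on a grid in [5]. A change of variables gives, for $n\geq1$,
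$$p_j(n)=\int_{G_j}\mathcal L^{n-1}1\;d\mathrm{Area},\qquad \mathcal L\varphi(x)=\sum_{R(y)=x}\frac{\varphi(y)}{|R'(y)|^2},\tag{3}$$
where $G_j=R^{-1}(\Delta_j)\setminus\Delta_j$ has non-empty interior.

We freely use Koebe's theorems and the basic theory of rational iteration [16]. The symbol $\asymp$ means that a ratio stays between two positive constants.

## 3 Parametric variation of the critical points

The following auxiliary fact is needed in Section 4.

**Proposition 1.** *If $A\in\mathcal H$, every critical orbit of $R$ converges to a root or to $\infty$. Thus $R$ is hyperbolic and has no other attractor.*

By (1), only the critical points $c$ with $\Gamma=0$ have to be examined.

### 3.1 Case I: $A\le0$ or $A\ge5/6$

Suppose first that $A\ne0$. Real values of $s$ correspond to real or imaginary $w$. The zeros $s_\pm$ of $F$ are real, with $s_-<0<s_+$ if $A<0$ and $1<s_-\le s_+$ if $A\ge5/6$. As a function of real $s$, $|f|$ vanishes at $1$, $s_\pm$ and $\pm\infty$, and it is infinite only at $0$. Rolle's theorem, applied to $|f|$ and then to $|f'|$, locates the three zeros $d_1<d_2<d_3$ of $D$ and the three zeros of $\Gamma$:

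- When $A<0$, we have $d_1<s_-$, $d_2$ lies in the closed interval between $1$ and $s_+$, and $d_3>\max(1,s_+)$. There is one zero of $\Gamma$ in each of $(-\infty,d_1)$, $(d_2,d_3)$, $(d_3,\infty)$.
- When $A\ge5/6$, we have $1<d_1<s_-\le d_2\le s_+<d_3$. There is one zero of $\Gamma$ in each of $(d_1,d_2)$, $(d_2,d_3)$, $(d_3,\infty)$.

The closure of each bounded interval contains the $s$-value of a root $\zeta$, which we take on the same half-axis as $c$. Along the segment from $\zeta$ to $c$, the function $f'$ has constant argument and increasing modulus. Since
$$\frac{f(w)}{f'(w)}=\int_\zeta^w\frac{f'(x)}{f'(w)}\,dx,$$
the point $R(w)$ lies strictly between $\zeta$ and $w$ for $w\ne\zeta$. So the orbit of $c$ converges to $\zeta$.

An unbounded interval corresponds to a ray on which $|f|$ decreases to zero. There the Newton step points outward, so the orbit tends to $\infty$. This argument also covers $A=0$, where $c^2=3/2$.

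### 3.2 Case II: $0<A<A_*$, real zeros of $\Gamma$

Here $F>0$ on the real line. Also $H>0$ for $s\ge6/5$. This is clear where $q\le0$, and elsewhere it follows from the definition of $A_*$. By (2), $M(s)>s$ on $[6/5,\infty)$, so this half-line escapes to $\infty$. It contains all real zeros of $\Gamma$, because $\Gamma<0$ for $s\le6/5$.

### 3.3 Case III: $0<A<A_*$, non-real zeros of $\Gamma$

Put $t=1/s=x+iy$, $k=1/(1-t)=1+w^{-2}$, and
$$\Phi=1-12At+30At^2,\qquad E=\frac{24At(5t-1)}{\Phi},$$
$$\mu=3-k+E,\qquad m=(1-t)\mu=2-3t+(1-t)E .$$
Then $R(w)=w(1+1/m)$ and $M(s)/s=(1+1/\mu)^2+(k-1)/\mu^2$. The conditions $|w|\ge1$, $x\le1/2$ and $|k-1|\le1$ are equivalent. Under them,
$$|M(s)|\ge|s|\Big(1+2\operatorname{Re}\frac1\mu\Big),\qquad\text{and}\qquad |R(w)|>|w|\ \text{ if }\operatorname{Re}m>0.\tag{4}$$

*A trapping region.* Let $V=\{|w|\ge1,\ 30A|t|^2\le1/16\}$. We claim that $\operatorname{Re}\mu>0$ and $\operatorname{Re}m>0$ on $V$.

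If $A\ge1/30$, then $|t|\le1/4$ and $\Phi=(1-v_1)(1-v_2)$ with $|v_1|=|v_2|\le1/4$. Moreover
$$\mu=2-\frac t{1-t}-\frac{2v_1}{1-v_1}-\frac{2v_2}{1-v_2}.$$
For $|v|\le1/4$ we have $|v/(1-v)-1/15|\le4/15$, so $|\mu-5/3|\le4/3$. Therefore $|\arg m|\le\arcsin\frac45+\arcsin\frac14<\pi/2$.

If $A\le1/30$, then $6A|t|\le1/20$. Hence $|\Phi|\ge0.8375$, $|E|\le0.54$ and $\operatorname{Re}\mu\geq0.46$. With $x_-=\max(-x,0)$,
$$y\operatorname{Im}E=-\frac{24Ay^2(1-10x+30A|t|^2)}{|\Phi|^2}\ge-0.09-0.8x_- .$$
It follows that
$$\operatorname{Re}m=2-3x+(1-x)\operatorname{Re}E+y\operatorname{Im}E\ge1.37-2.46x-0.8x_->0 .$$

This proves the claim. By (4), the closed set $V$ is forward invariant and $|w|$ strictly increases on it. So all its points escape.

*The critical value lies in $V$.* In terms of $t$, the equation $\Gamma=0$ is
$$5t-2+10At(8-56t+63t^2)=0.\tag{5}$$
A change of sign gives a real solution $t_0\in(0.4,0.711)$. Let $t,\bar t$ be the non-real ones. Vieta's formulas and the value of (5) at $2/5$ give
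$$x=\frac49-\frac{t_0}2<\frac14,\qquad |t|^2=\frac1{315At_0}<\frac1{126A},\qquad \Big|t-\frac25\Big|^2=\frac{24}{875(t_0-2/5)}>0.2969^2 .\tag{6}$$
Eliminating $A$ by means of (5), we find
$$E=\frac{3(2-5t)(5t-1)}{7-55t+60t^2}=-\frac54+\frac{e_1}{t-t_1}+\frac{e_2}{t_2-t}.$$
Here $t_{1,2}=(55\mp\sqrt{1345})/120$, so that $t_1\approx0.15271$, $t_2\approx0.76395$, $e_1\approx0.02391$ and $e_2\approx0.41975$. The exterior of the disc in (6) is mapped by $e_1/(t-t_1)$ into the disc with diameter $[-0.49,0.05]$.

With $\gamma=1-t_2$ we can write
$$\mu-1=\big(0.53-(1-e_2)k\big)+\frac{e_2\gamma k^2}{1-\gamma k}+\Big(\frac{e_1}{t-t_1}+0.22\Big).$$
Since $x<1/4$, we have $\operatorname{Re}k\ge\frac34|k|^2$ and $|k|\le\frac43$. The squared modulus of the first term is then at most $0.53^2-0.1245|k|^2$. Consequently
$$|\mu-1|\le(0.53-0.117|k|^2)+0.145|k|^2+0.27<1,$$
which means $\operatorname{Re}(1/\mu)>1/2$. Furthermore,
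$$m=\frac34-\frac74t+e_2-e_1+\frac{e_1(1-t_1)}{t-t_1}+\frac{e_2\gamma}{t_2-t}$$
has real part at least $\frac34-\frac7{16}+0.39-0.49>0$. By (4) and (6), $|R(c)|>1$ and $30A/|M(s)|^2<30/504<1/16$. Thus $R(c)\in V$, and Proposition 1 is proved. ∎

## 4 The distribution of the required iterations

We use the Ruelle-Perron-Frobenius theorem in the following form [17, 18]. For a hyperbolic rational map with $J\subset\mathbb C$ there are numbers $\lambda>0$ and $\theta<1$, a positive continuous function $h$ on $J$, and a probability measure $\nu$ on $J$, such that
$$\mathcal Lh=\lambda h,\qquad \int\mathcal L\varphi\,d\nu=\lambda\int\varphi\,d\nu,\qquad \lambda^{-n}\mathcal L^n1=h+O(\theta^n)\ \text{ on }J.\tag{7}$$
In an analytic family of hyperbolic maps of fixed degree, $\lambda$ is real analytic. For $A\in\mathcal H$ we denote this eigenvalue by $\lambda(A)$ and put
$$b(A)=-1/\ln\lambda(A).$$

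### 4.1 Case I: $A\in\mathcal H$

**Theorem 1.** *For every $A\in\mathcal H$ we have $0<b(A)<\infty$, and there are $C_j>0$ and $\theta<1$ such that*
$$p_j(n)=C_j\,e^{-n/b(A)}\big(1+O(\theta^n)\big).$$
*The diversity $b(A)$ is the same for all roots and all accuracies. It is real analytic on $\mathcal H\setminus\{-1/18,0,5/6\}$.*

*Proof.* We first extend the last relation in (7) off $J$. Choose $r$ so that the postcritical set is at distance more than $2r$ from $J$, and let $U$ be the $r$-neighbourhood of $J$. By Koebe's distortion theorem, $\lambda^{-n}\mathcal L^n1\asymp1$ on $U$.

Let $w\in U$. By hyperbolicity, each $y\in R^{-k}(w)$ lies within $O(\theta^k)$ of some $y'\in J$, after increasing $\theta<1$ if necessary. Koebe's theorem then gives $\mathcal L^l1(y)=\mathcal L^l1(y')(1+O(\theta^k))$, uniformly in $l$. So for all $n\ge2k$,
$$\lambda^{-n}\mathcal L^n1(w)=\big(1+O(\theta^k)\big)\,\lambda^{-k}\sum_{R^k(y)=w}\frac{h(y')}{|(R^k)'(y)|^2}.$$
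The sum does not depend on $n$. Hence $\lambda^{-n}\mathcal L^n1$ converges on $U$, uniformly and exponentially fast, to a positive function.

Points outside $U$ reach any prescribed invariant neighbourhood of the attractors in bounded time, and $\overline{G_j}$ contains no attractor. So $R^{-k}(G_j)\subset U$ for some $k$, and
$$p_j(n)=\int_{R^{-k}(G_j)}\mathcal L^{n-1-k}1\;d\mathrm{Area}$$
has the stated form. Finally, $\lambda<1$ because $\sum_np_j(n)$ is the area of a bounded set. ∎

### 4.2 Case II: $A\to0$

Nearly spherical primaries turn out to be governed by the Newton map of $(\xi^2-1)\xi^{-7/2}$, namely
$$K(\xi)=\frac{\xi(5\xi^2-9)}{3\xi^2-7},\qquad K'(\xi)=\frac{3(\xi^2-1)(5\xi^2-21)}{(3\xi^2-7)^2}.$$
Its critical points $\pm1$ are fixed, while $\pm\sqrt{21/5}$ move along the real axis to the attracting point $\infty$. So $K$ is hyperbolic. Let $\lambda_K$ be its eigenvalue in (7).

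**Theorem 2.**

*(a) For every real $A\neq0$ there is $c>0$ with $p_j(n)\ge c\,(49/81)^n$ for all large $n$. If $A\in\mathcal H\setminus\{0\}$, then*
$$b(A)>\frac1{2\ln(9/7)}=1.9895\ldots$$

*(b) We have $9/25<\lambda(0)\le41/75$, and hence $0.97<b(0)<1.66$.*

*(c) As $A\to0$ from either side, $\lambda(A)\to\lambda_K$, and $49/81<\lambda_K<1$.*

*Proof of (a).* Since $i\in J$, any neighbourhood of $i$ contains an open set that some iterate maps into $G_j$. Pull this set back $n$ times by the inverse branch that fixes $i$. By Koenigs linearization, the area obtained is $\asymp(7/9)^{2n}$.

For $A\in\mathcal H$, the equation $\mathcal Lh=\lambda h$ at $i$ gives $\lambda h(i)>(7/9)^2h(i)$, because $i$ has other preimages. In the same way $\lambda(0)>9/25$, and $\lambda_K>49/81$ since $K'(0)=9/7$.

*Proof of (b).* The substitution $v=i/(\sqrt3\,w)$ leaves $\lambda$ unchanged and turns $R_0$ into $P(v)=v^3+\frac23v$. One checks that
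$$P'\circ P=\frac{P'^3+2P'^2}9+\frac{130}{243}.$$
So the bounded open set $\{|P'|<5/3\}$ is forward invariant, and $|P'|\ge5/3$ on the Julia set.

If $P(y)=x$, then $x/(yP'(y))=\frac13+\frac4{9P'(y)}$. The three numbers $1/P'(y)$ add up to zero. For $\varphi=|v|^{-2}$ and $x$ in the Julia set, this gives
$$\frac{\mathcal L\varphi(x)}{\varphi(x)}=\frac13+\frac{16}{81}\sum_{P(y)=x}\frac1{|P'(y)|^2}\le\frac13+\frac{16}{81}\cdot\frac{27}{25}=\frac{41}{75}.$$
Integrating $\mathcal L\varphi\le\frac{41}{75}\varphi$ against $\nu$ proves (b).

*Proof of (c).* The inequality $\lambda_K<1$ follows as in Theorem 1. Let $\varepsilon^2=15A/2$, so that $\varepsilon$ is real or imaginary, and put $w=i+\varepsilon\xi$. For bounded $\xi$,
$$(F,D,\Gamma)=4\varepsilon^2\,(1-\xi^2,\ 3\xi^2-7,\ 5\xi^2-21)+O(\varepsilon^3).$$
Hence, in the coordinate $\xi$, $R$ tends to $K$ locally uniformly away from the poles of $K$. Near those poles $|R'|$ is uniformly large. In the coordinate $w$, $R$ tends to $R_0$ locally uniformly away from $\pm i$.

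Between the two scales lies the annulus $\mathcal A=\{L|\varepsilon|\le|w-i|\le\eta\}$, with $L$ large and $\eta$ small. The identity $R=w(1+1/m)$ of Section 3.3 holds for every $A$. Together with Cauchy's estimate, it shows that on $\mathcal A$ both $(R(w)-i)/(w-i)$ and $R'(w)$ are equal to
$$\frac53+O\Big(|w-i|+\frac{|\varepsilon|^2}{|w-i|^2}\Big).\tag{8}$$
In particular, on $\mathcal A$ the map $R$ is injective, $|R'|^2\ge5/2$, and each step multiplies $|w-i|$ by a factor between $3/2$ and $2$. The same holds near $-i$ by symmetry.

*Step 1: the lower bound.* Take the neighbourhood $U$ of $J(K)$ from the proof of Theorem 1. On it $\mathcal L_K^n1\ge c\lambda_K^n$, and $K^{-n}(\overline U)\subset U$ for large $n$. For such a fixed $n$ and small $A$, the inverse branches persist, so $\mathcal L^n1_U\ge\frac c2\lambda_K^n$ on $U$. Iterating this at $w=i$ gives $\lambda(A)\ge(c/2)^{1/n}\lambda_K$. Therefore $\liminf\lambda(A)\ge\lambda_K$.

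*Step 2: for small $A$, the set $J$ avoids fixed $\xi$-discs around the critical points of $K$.* This is clear for the attracting points $\pm1$.

Under $R_0$, the points $iy$ tend to $0$ if $0<y<1$ and to $\infty$ if $y>1$. The set $\{|w|\ge1\}$ is invariant, and all its points except $\pm i$ escape, since $|2w^2-1|<3|w|^2$ there. Consider the linearizing map $\psi(v)=\lim R_0^n(i+(3/5)^nv)$. For small real $v\neq0$ it takes values in $\{|w|\ge1\}\setminus\{\pm i\}$. For small imaginary $v\ne0$ it takes values $iy$ with $y\neq1$. The Fatou set is open and completely invariant, so it contains small sectors at $i$ around all four axis directions.

A fixed iterate of $K$ sends a small disc around $\pm\sqrt{21/5}$ into $|\xi|>L$, as close to the real direction as we wish. By (8), $\arg(w-i)$ changes by only $O(\eta+L^{-2})$ while an orbit crosses $\mathcal A$. For suitable $\eta$ and $L$, the disc therefore lands in a fixed compact part of the four sectors. That compact set lies in the Fatou set of $R$ for small $A$.

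*Step 3: the upper bound.* Suppose that $\lambda(A)\to\lambda>\lambda_K$ along a sequence $A\to0$. Let $\nu_A$ be the measures in (7). Since $\lambda(A)>3/5$, we have $\nu_A(S)\le\frac23\nu_A(R(S))$ for Borel sets $S\subset\mathcal A$. Sorting points by their exit time from $\mathcal A$ gives
$$\nu_A\{L|\varepsilon|\le|w-i|\le2^{-l}\eta\}\le3(2/3)^l.\tag{9}$$

Let $\sigma$ be a vague limit of $\nu_A$ in the $\xi$-plane, and let $X$ be its support. By (9) and Step 2, $X$ lies in $|\xi|\le L$ and avoids the critical points of $K$. Passing to the limit in (7),
$$\int\mathcal L_K\varphi\,d\sigma=\lambda\int\varphi\,d\sigma$$
for continuous $\varphi$ with compact support away from the poles and critical points. So $K$ maps $X$, apart from poles, into $X$.

Since $X$ is bounded, a pole in $X$ would be isolated and would carry an atom. The inequality $\lambda(A)\nu_A(S)\le7\sup_S|R'|^{-2}$ excludes this. Thus $X$ is compact, invariant and free of attractors, which forces $X\subset J(K)$. Testing with the eigenfunction of $K$, and using $\lambda\neq\lambda_K$, we get $\sigma=0$.

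By this and (9), a weak limit $\nu$ of $\nu_A$ in the $w$-plane has no atoms at $\pm i$. It is a probability measure on $J(R_0)$, and $\int\mathcal L_{R_0}\varphi\,d\nu=\lambda\int\varphi\,d\nu$ whenever $\varphi$ vanishes near $\pm i$. Let such functions increase to the eigenfunction of $R_0$ off $\pm i$. We obtain $\lambda\le\lambda(0)\le41/75<\lambda_K$, a contradiction. ∎

### 4.3 Case III: $A\to A_*$

At a zero of $H$ near $s_*$ we have $D=-sF/2$, $H'=6qa'$ and $F=8s^2(s-1)(s-5)/q$. By (2), the multiplier of this fixed point of $M$ is
$$\Lambda(s)=1+\frac{4(s-1)H'}{sF}=1+\frac{5\chi(s)}{s^2(s-5)}.$$
Expand $a=A_*+a_2v^2+a_3v^3+\cdots$ and $\Lambda=1+m_1v+m_2v^2+\cdots$ in $v=s-s_*$. Then $a_2\approx0.012980$, $a_3\approx-0.003640$, $m_1\approx14.516$ and $m_2\approx-5.805$. Define
$$\kappa=\frac{a_2}{m_1^2-2m_2+m_1a_3/a_2}\approx5.95\times10^{-5}.$$

**Theorem 3.**

*(a) At $A=A_*$ the Laplace law fails: $\sum_{l\ge n}p_j(l)\asymp n^{-3}$ for every root.*

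*(b) As $A\uparrow A_*$, we have $(A_*-A)\,b(A)\to\kappa$.*

We work with $M$. In this subsection $J$, $\mathcal L$ and the closed postcritical set $\mathcal P$ refer to $M$. The eigenvalue is unchanged, since $ds/dw=2w$ is bounded above and below on the Julia set of $R$.

Let $\delta=A_*-A\ge0$ be small. The fixed points near $s_*$ are $\alpha$ and $\bar\alpha$, where
$$\alpha=s_*+i\sqrt{\delta/a_2}+\frac{a_3\delta}{2a_2^2}+O(\delta^{3/2}).$$
Writing $\Lambda$ for $\Lambda(\alpha)$, we get
$$2\ln|\Lambda|=\frac\delta\kappa\,(1+o(1)).\tag{10}$$

*The critical orbits at $A_*$.* The critical values of $M$ are among $1$, $\infty$, the zeros of $F$, and the images of the zeros of $\Gamma$. These zeros are $c_1=1.428\ldots$, $c_2\in(5,10)$ and $c_3>10$. As in Section 3.2, $M(s)>s$ for $s\geq6/5$, $s\ne s_*$. So every $s>s_*$ escapes, and in particular $c_3$ does.

On $(c_1,5]$ both $D$ and $\Gamma$ are positive, so $M$ is increasing. Evaluation at $c_1$ and at the endpoints gives
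$$c_1\to(2.18,2.19)\to(2.85,2.87)\to(3.64,3.68)\to(4.8,4.9)\to(9,\infty).$$
Hence $c_1$ escapes too. A parabolic basin contains a critical point, so the orbit of $c_2$ increases to $s_*$ without reaching it.

*The local form.* Let $B$ be the disc of small radius $\rho$ around $s_*$. We require that $M$ be injective on $B$ and that $\overline B$ contain no critical value. Put $Y=J\setminus B$. By (2), in a real affine coordinate $u$,
$$M(u)=u+Q(u)g(u),\qquad Q=u^2+\beta^2,\qquad \beta\asymp\sqrt\delta .\tag{11}$$
Here $g$ is holomorphic, uniformly bounded and real on the real axis, and $g(0)=1$. From now on $\delta$ is small compared with $\rho$. Constants may depend on $\rho$ but not on $\delta$, and those in $O(\rho)$ are absolute.

**Lemma 1.** *Let $x\in Y$, and let $\mathcal S$ be any family of pairs $(n,y)$ with $M^n(y)=x$. Then*
$$\sum_{\mathcal S}|(M^n)'(y)|^{-2}\le C\sup_{\mathcal S}|y-\alpha|^2 .$$

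*Proof.* We first show that $Y$ stays at a fixed distance from $\mathcal P$. The attractors, the first iterates of $c_1$ and the half-line $[s_*+\rho/2,\infty]$ lie in attracting basins at $A_*$. So they have a fixed neighbourhood in the Fatou set for small $\delta$. Points within $\rho/2$ of $s_*$ are far from $Y$ by definition.

There remain the boundedly many iterates of $c_2$ that precede a point $u_0$ of its orbit within $\rho/2$ of $s_*$. For $\delta=0$ they lie in the parabolic basin. For $\delta>0$, the real orbit $u_n$ increases until it passes $s_*+\rho/2$, and up to that time $\sum Q(u_n)=O(\rho)$. For a nearby complex orbit $u_n+d_n$, (11) gives
$$Q(u_{n+1})=Q(u_n)\big(M'(u_n)+O(Q(u_n))\big),\qquad d_{n+1}=d_n\big(M'(u_n)+O(d_n)\big).$$
So $|d_n|/Q(u_n)$ grows by at most a bounded factor, as long as it is at most 1. A fixed disc around $u_0$ is therefore carried into the above neighbourhood of the half-line. This proves the separation.

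Apart from two attracting points, $\mathcal P$ is real. Hence $x$ can be joined to a small disc $\Delta$ near a zero of $F$ by a chain of boundedly many discs of fixed radius, whose doubles avoid $\mathcal P\cup\{\alpha\}$. We choose $\Delta$ disjoint from all its forward images.

For each pair in $\mathcal S$, continue along the chain the branch $\phi$ of $M^{-n}$ with $\phi(x)=y$. The sets $\phi(\Delta)$ are pairwise disjoint. By the distortion theorem, $\phi(\Delta)$ has area at least $c|\phi'(x)|^2$ and lies within $C|\phi'(x)|$ of $y$. As $\phi$ omits the fixed point $\alpha$, the one-quarter theorem gives $|\phi'(x)|\le C|y-\alpha|$. Adding the areas proves the lemma. ∎

*First returns.* For bounded functions on $Y$, let $\mathcal T_\tau$ be the part of $\mathcal L^\tau$ coming from backward orbits that first return to $Y$ at time $\tau$. Put $\mathcal T=\sum_{\tau\geq1}\mathcal T_\tau$. Since $J$ is uniformly bounded, Lemma 1 gives
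$$\sum_{k\ge0}\mathcal T^k1\le\sum_{n\ge0}\mathcal L^n1\le C_0\quad\text{on }Y.\tag{12}$$
Then $k\mathcal T^k1=\sum_{l=1}^k\mathcal T^l(\mathcal T^{k-l}1)\le C_0^2$. By submultiplicativity, $\|\mathcal T^k\|\le C\theta^k$ in the supremum norm, for some $\theta<1$.

A point $x\in Y$ has at most one backward orbit $x_1,x_2,\ldots$ that remains in $B$. Put $\omega_n=|(M^n)'(x_n)|^{-2}$, with $\omega_0=1$, and with $\omega_n=0$ once this orbit has ended. Since $\overline B$ contains no critical value,
$$\mathcal T_{n+1}1(x)\le C\omega_n.\tag{13}$$

*Proof of Theorem 3(a).* Let $\delta=0$. On compact subsets of the repelling petal of $s_*$, the Fatou coordinate shows that the $n$-th local inverse iterate has derivative of modulus $\asymp n^{-2}$. So $\mathcal L^n1\ge cn^{-4}$ at any fixed point of the petal. The points $x_1$ lie in one such compact set, so $\omega_n\le Cn^{-4}$.

A backward orbit of $x\in Y$ consists of some number $k$ of returns, followed by a possibly empty stay in $B$. If its length is at least $n$, one of these $k+1$ pieces has length at least $n/(k+1)$. Using (13),
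$$\sum_{l\ge n}\mathcal L^l1(x)\le C\sum_{k\ge0}(k+1)\,\theta^k\Big(\frac{k+1}n\Big)^3\le C'n^{-3}.$$

By Koebe's theorem, the values of $\mathcal L^l1$ on any compact subset of the connected set $\mathbb C\setminus\mathcal P$ are comparable, uniformly in $l$. The image of $\overline{G_j}$ in the $s$-plane is such a subset. Also $|ds/dw|\asymp1$ on all preimages of $G_j$. So both bounds pass to (3). ∎

*Proof of Theorem 3(b).* Let $\delta>0$. The equation $\mathcal Lh=\lambda h$ at $\alpha$ gives $\lambda>|\Lambda|^{-2}$. In view of (10), it remains to show that, for each small $\eta>0$ and all sufficiently small $\delta$,
$$\lambda<|\Lambda|^{-2(1-2\eta)}.\tag{14}$$

*Step 1: long stays in $B$.* Real points of $B$ escape, and $M$ preserves the sign of $\operatorname{Im}u$ on $B$. By symmetry we may assume that all $x_n$ lie in the upper half-plane. Let $W=(u-i\beta)/(u+i\beta)$. From (11),
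$$\frac{W(M(u))}{W(u)}=e^{2i\beta\Psi(u)},\qquad \Psi=\frac1\beta\arctan\frac{\beta g}{1+ug}.$$
The function $\Psi$ is real on the real axis, so $\operatorname{Im}\Psi(u)=(\Psi'(0)+O(\rho))\operatorname{Im}u$. At $u=i\beta$ the ratio equals $\Lambda$, and $\ln|\Lambda|\asymp\beta^2$. Hence $\Psi'(0)$ is bounded away from zero, and
$$\ln\Big|\frac{W(M(u))}{W(u)}\Big|=(1+O(\rho))\,\frac{\operatorname{Im}u}\beta\,\ln|\Lambda|.\tag{15}$$

In one step, $\arg(u+i\beta)$ changes by
$$\operatorname{Im}\log\big(1+(u-i\beta)g(u)\big)=(1+O(\rho))\operatorname{Im}u-(1+O(\rho))\beta .$$
This argument stays in $(0,\pi)$. So the sum of $\operatorname{Im}u$ over $x_2,\ldots,x_n$ is at least $(1-O(\rho))n\beta-O(1)$. With (15) and $|W(x_1)|<1$, we obtain
$$\ln|W(x_n)|\le-(1-O(\rho))\,n\ln|\Lambda|+O(\beta).$$

Fix $\rho$ small in terms of $\eta$, and let $n_0=\lceil\delta^{-3/4}\rceil$. For $n\ge n_0$ it follows that
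$$|W(x_n)|\le|\Lambda|^{-(1-\eta)n}\le1-c\,\delta^{1/4}.$$
Since $|u-i\beta|=2\beta|W|/|1-W|$, we get $|x_n-\alpha|\le C\delta^{1/4}|\Lambda|^{-(1-\eta)n}$. Lemma 1 now yields
$$\sum_{l\ge n}\omega_l\le C\delta^{1/2}|\Lambda|^{-2(1-\eta)n},\qquad n\ge n_0.\tag{16}$$

*Step 2: the eigenvalue.* Suppose that (14) fails along a sequence $\delta\to0$. Then $1-\lambda=O(\delta)$ and $\lambda^{-n_0}-1=O(\delta^{1/4})$. Summation by parts in (16) gives
$$\sum_{n\ge n_0}\lambda^{-n}\omega_n\le C\delta^{1/2}\Big(1+(1-\lambda)\sum_{n\geq0}|\Lambda|^{-2\eta n}\Big)=O(\delta^{1/2}).\tag{17}$$
Let $\mathcal D=\sum_\tau(\lambda^{-\tau}-1)\mathcal T_\tau$. Using (12) for $\tau\le n_0$, and (13) with (17) for $\tau>n_0$, we find $\|\mathcal D\|=O(\delta^{1/4})$.

Now iterate $h=\lambda^{-1}\mathcal Lh$, stopping each backward orbit at its first return to $Y$:
$$h(x)=\sum_{\tau\le n}\lambda^{-\tau}\mathcal T_\tau h(x)+\lambda^{-n}\omega_nh(x_n).$$
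The last term tends to zero by (17). Thus $h=\mathcal Th+\mathcal Dh$ on $Y$, and so $h=\sum_k\mathcal T^k\mathcal Dh$. By (12), $\|h\|\le C_0\|\mathcal D\|\,\|h\|$. This is impossible for small $\delta$, which proves (14). ∎

### 4.4 An overview of the fitted and proved values

Table 1 compares our results with the fits at fixed $A$ in [5].

**Table 1.** Fitted diversity and proved asymptotic behaviour.

| $A$ | Fitted $b$ in [5] | Proved here |
|---|---|---|
| $0$ | 1.15 | $0.97<b<1.66$ |
| $-0.005$ and $0.005$ | 1.35 and 1.44 | $b>1.989$ |
| $-1/18$ | no satisfactory fit | Laplace tail, $b>1.989$ |
| other listed values in $\mathcal H$ | from 2.03 to 5.01 | $b>1.989$ |
| $0.7$ and $0.8$ | 2.97 and 2.88 | $p_j(n)\ge c\,(49/81)^n$ |
| $A_*$ | not examined | tail of order $n^{-3}$ |

The fits use a finite range of $n$, so they need not equal the asymptotic diversity. The second row shows that for small oblateness they do not. In the true tail, the dip near $A=0$ seen in [7] becomes a jump at a single point.

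## 5 Concluding remarks

We have replaced the Laplace fit of [5, 7] by an exact asymptotic law, and we have found the first value of $A$ at which it fails. The main conclusions are the following.

1. For $A<A_*$ and for $A\ge5/6$, the tail is $C_je^{-n/b(A)}(1+O(\theta^n))$, with one diversity for all roots and accuracies. This includes the three critical values $-1/18$, $0$ and $5/6$.
2. Any departure from sphericity makes the tail heavier by a definite amount. Prolate and oblate primaries share the same limiting diversity $-1/\ln\lambda_K$, which exceeds $b(0)$.
3. As $A\uparrow A_*$, the diversity diverges like $\kappa/(A_*-A)$. Since $\kappa\approx6\times10^{-5}$, this leading term is large only very close to $A_*$.
4. At $A=A_*$, the probability of needing at least $n$ iterations is of order $n^{-3}$.

For $A_*<A<5/6$ we have proved only the lower bound of Theorem 2(a). It would be interesting to decide whether the tail is exponential for almost every $A$ in that interval, and to treat the higher-order schemes of [6].
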